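\documentclass[10pt]{amsart}

\usepackage{amsmath,amsthm,amsfonts,amssymb,hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\sgn}{\operatorname{sgn}}

\newtheorem{thm}{Theorem}
\numberwithin{thm}{section}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\allowdisplaybreaks

\title[Undecidability of Jacobi--Perron periodicity]{Periodicity of Jacobi--Perron continued fractions is undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We prove that no algorithm can decide whether a vector of real algebraic numbers has an eventually periodic Jacobi--Perron expansion. This holds in a fixed dimension, over a fixed number field of degree six, and for expansions that are infinite and have bounded digits. In such a dimension the periodic points admit no effective description in the manner of Lagrange's theorem.
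\end{abstract}

\maketitle

\section{Introduction}

By the theorems of Euler and Lagrange, a real number has an eventually periodic continued fraction exactly when it is a quadratic irrational. Jacobi \cite{Jacobi}, in dimension two, and Perron \cite{Perron}, in every dimension, introduced an algorithm that was meant to do the same for algebraic numbers of higher degree. Perron proved the analog of Euler's theorem: a point of $\R^d$ with an eventually periodic expansion has its coordinates in a number field of degree at most $d+1$. The problem of saying which algebraic points are periodic has been open since. Many periodic families are known \cite{Bernstein}, periodicity can be restated as a property of the convergents \cite{Murru}, and there are transcendence criteria for nearly periodic expansions \cite{AMR}. None of these gives a test that can be applied to the point itself. See \cite{Schweiger,KarpenkovActa} for the history.

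For some other algorithms the problem has been solved. Vandehey \cite{Vandehey} found an analog of Lagrange's theorem on the Heisenberg group, and that paper's discussion of the classification problem was our starting point. Lukyanenko and Vandehey \cite{LV} extended the result to all proper and discrete Iwasawa continued fractions. Karpenkov \cite{Karpenkov,KarpenkovComplex} proved that his $\sin^2$-algorithm, which is given a cubic vector together with its conjugates, is always eventually periodic. We return here to the original algorithm.

For $\mathbf r=(r_0,r_1,\dots,r_d)$ with positive coordinates, the \emph{Jacobi--Perron map} is
\[
J\mathbf r=(r_1-a_1r_0,\ \dots,\ r_d-a_dr_0,\ r_0),\qquad a_i=\lfloor r_i/r_0\rfloor .
\]
The integers $a_1,\dots,a_d$ are the \emph{digits} of $\mathbf r$. The digits of $\mathbf r,J\mathbf r,J^2\mathbf r,\dots$ form the \emph{expansion} of $\mathbf r$, or of the point $(r_1/r_0,\dots,r_d/r_0)\in\R^d$. The expansion is \emph{uninterrupted} if no coordinate of any $J^j\mathbf r$ vanishes. All our expansions will be uninterrupted, so conventions about vanishing coordinates play no role.

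Let $\theta$ be the root in $(0,1)$ of
\begin{equation}\label{eq:p}
\begin{split}
p(\sigma)=1&-310100000\,\sigma-11030003\,\sigma^2+10199900\,\sigma^3\\
&+11000003\,\sigma^4-99900\,\sigma^5-\sigma^6,
\end{split}
\end{equation}
and let $F=\Q(\theta)$. This is a real field of degree six. Our result is the following.

\begin{thm}\label{thm:main}
Let $E$ be a recursively enumerable set of non-negative integers. For every sufficiently large $d\equiv5\pmod 6$ there are vectors $\mathbf a,\mathbf b\in F^{d+1}$ and an integer $L\ge1$ such that the following hold for every $n\ge0$.
\begin{itemize}
\item The vector $\mathbf a+\theta^{Ln}\mathbf b$ has positive coordinates, and they span $F$ over $\Q$. Its Jacobi--Perron expansion is uninterrupted and has all digits less than $2\cdot10^6$.
\item If $n\in E$, the expansion is purely periodic.
\item If $n\notin E$, the expansion is not eventually periodic.
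\end{itemize}
\end{thm}

\begin{cor}\label{cor:main}
Let $d\equiv 5\pmod 6$ be sufficiently large. No algorithm decides whether a given point of $F^d$ has an eventually periodic Jacobi--Perron expansion. Moreover, no computable function of a purely periodic point of $F^d$ bounds its period.
\end{cor}

Thus the converse of Perron's theorem fails even for uninterrupted expansions with bounded digits, and it cannot be repaired by any condition that can be checked. Piecewise affine maps with undecidable dynamics are well known \cite{Moore,KCG}, but those maps are built for the purpose. Here the map is prescribed, and only the dimension and the starting point can be chosen.

The idea of the proof is contained in the identity
\[
\theta^{t}-\theta^{t}(1-\theta^N)=\theta^{t+N}.
\]
We work near a periodic orbit along which the coordinates have size about $P\theta^t$ at time $t$. A perturbation $\theta^{\tau}$ in a neutral direction goes unnoticed until time $\tau$. The algorithm then subtracts $P\theta^\tau$ from it. If $P=1-\theta^N$, a copy of the perturbation is left, and it will be noticed $N$ steps later. Signals therefore circulate in a delay line, and the distances between them can serve as counters. Most of the work goes into finding admissible digits that let the signals interact and that change the length of the line, while keeping every coordinate of the starting point algebraic.

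Theorem \ref{thm:main} has two limitations. First, the dimension is very large, and we have not tried to reduce it. Second, since $d+1>[F:\Q]$, the coordinates of our vectors satisfy rational linear relations. Jacobi's question, whether every \emph{basis} of a real cubic field has an eventually periodic expansion, is not settled here. Neither is its analog for bases of fields of higher degree.

\section{Background}

\subsection{More on the Jacobi--Perron algorithm}

We will produce expansions from linear recurrences. Put $D=d+1$. An \emph{array} is a family of non-negative integers $a_{i,j}$, for integers $i<j$, with $a_{i,i+D}=1$ and $a_{i,j}=0$ for $j>i+D$. We call $i$ the row and $j$ the column. The array is \emph{admissible} if
\[
(a_{i,j},a_{i,j+1},\dots)<(a_{j-1,j},a_{j-1,j+1},\dots)
\]
in the lexicographic order whenever $i<j-1$. This is Perron's admissibility condition in a different notation.

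\begin{lemma}\label{lem:perron}
Suppose that $(a_{i,j})$ is admissible and that $(\omega_i)_{i\in\Z}$ are positive numbers with
\begin{equation}\label{eq:rec}
\omega_i=\sum_{j>i}a_{i,j}\omega_j .
\end{equation}
Put $r_{i,j}=\sum_{l\ge j}a_{i,l}\omega_l$ and $\mathbf r_j=(\omega_j,r_{j-d,j},\dots,r_{j-1,j})$. Then $\mathbf r_j$ has positive coordinates, its digits are $a_{j-d,j},\dots,a_{j-1,j}$, and $J\mathbf r_j=\mathbf r_{j+1}$.
\end{lemma}

\begin{proof}
We show that $r_{i,j}<\omega_{j-1}$ for $i<j-1$, by downward induction on $j$. For $j>i+D$ this is trivial. Otherwise let $l\ge j$ be the first column in which rows $i$ and $j-1$ differ. Then $a_{i,l}+1\le a_{j-1,l}$ and $r_{i,l+1}<\omega_l$, so
\[
r_{i,j}<\sum_{j\le l'\le l}a_{j-1,l'}\omega_{l'}\le\omega_{j-1}.
\]
For $j-d\le i<j$ we now have $r_{i,j}=a_{i,j}\omega_j+r_{i,j+1}$ with $0<r_{i,j+1}<\omega_j$. Since $r_{j-d,j+1}=\omega_{j+1}$ and $r_{j,j+1}=\omega_j$, the lemma follows.
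\end{proof}

If $D$ consecutive terms of a solution of \eqref{eq:rec} are positive, then so are all earlier terms. It is therefore enough to check positivity on arbitrarily late strings of $D$ consecutive terms.

\subsection{More on the field $F$}

Put
\[
s=1-\sigma^2,\qquad A=10^5(\sigma+\sigma^2),\qquad B=10^6\sigma+100\sigma^2 .
\]
The polynomial $p=\sum p_j\sigma^j$ of \eqref{eq:p} comes from the identity
\begin{equation}\label{eq:pidentity}
p=s^3-10^5\sigma s^2-100(3B+sA)-\sigma sB .
\end{equation}
Since $|p_1|>\sum_{j\ne1}|p_j|$, Rouch\'e's theorem shows that $p$ has one root inside the unit circle and five outside. The root inside lies in $(0,1)$, because $p(0)>0>p(1)$. A non-constant integer factor of $p$ cannot have all its roots outside the unit circle, as its first and last coefficients are $\pm1$. So $p$ is irreducible. We write $R=\Z[\theta]$, and note that $\theta$ is a unit of $R$.

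The first part of the next lemma is the usual finiteness argument for expansions in a Pisot base \cite{Schmidt}.

\begin{lemma}\label{lem:field}
\begin{enumerate}
\item There is an integer $K$ such that every $\rho\in R$ with $|\rho|\le1$ is a finite sum $\sum_{j\ge0}w_j\theta^j$ with integers $|w_j|\le K$.
\item For every $\epsilon>0$ there is an integer $L_1\ge1$ such that $\theta^{L_1}$ and $\theta^{-L_1}$ are products of units $\eta\in R^\times$ that satisfy $\eta\equiv1\pmod{(1-\theta^2)^3}$ and $|\eta-1|<\epsilon$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put $\rho_0=\rho$, $w_j=\lfloor\rho_j\rfloor$ and $\rho_{j+1}=(\rho_j-w_j)/\theta$. Then $|\rho_j|$ and $|w_j|$ are at most $1/\theta$. Under any other embedding of $F$ we have $|\rho'_{j+1}|\le(|\rho'_j|+1/\theta)/|\theta'|$ with $|\theta'|>1$. So $\rho_j$ eventually lies in a finite subset of $R$ that does not depend on $\rho$. Write each element of this subset as an integer polynomial in $\theta$, and use $\rho=\sum_{i<j}w_i\theta^i+\theta^j\rho_j$.

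(2) The positive units that satisfy the congruence form a group $U$ of finite index in $R^\times$. By Dirichlet's theorem it has rank at least two, so it is dense in the positive reals. Any element of $U$ can therefore be joined to $1$ by a finite chain in $U$ whose consecutive ratios are within $\epsilon$ of $1$. Choose $L_1$ with $\theta^{L_1}\in U$.
\end{proof}

We fix $K$ as in part (1), large enough that also $K\ge|p_j|$ for all $j$.

\subsection{More on counter machines}

A \emph{reversible machine} with $k$ counters is a finite directed graph with three kinds of vertices. A \emph{step} has one incoming and one outgoing edge, and it adds $0$, $1$ or $-1$ to a specified counter. A \emph{test} of a counter has one incoming edge and two outgoing edges, marked ``zero'' and ``positive''; a run leaves by the edge that describes the counter. A \emph{join} of a counter has two incoming edges with these marks and one outgoing edge.

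A run is \emph{legal} if the counters never become negative and every join is entered by the edge that describes its counter. In a legal run, the current edge and the current counters determine the preceding ones.

The following lemma uses the method of Lecerf and Bennett \cite{Lecerf,Bennett}; see \cite{Morita,KO} for counter machines. We include a proof of the form that we need.

\begin{lemma}\label{lem:machine}
For every recursively enumerable set $E$ there is a reversible machine, with a distinguished step $o$ that adds $0$, with the following property. For every $n\ge0$ the run from $o$ with counters $(n,0,\dots,0)$ is legal. It is purely periodic if $n\in E$, and its counters are unbounded if $n\notin E$.
\end{lemma}

\begin{proof}
Counter machines accept all recursively enumerable sets \cite{Minsky}. So there is a graph made of steps, tests, and unmarked mergers of two edges, with one entry and one exit, whose run from $(n,0,\dots,0)$ keeps the counters non-negative and reaches the exit exactly when $n\in E$.

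Add two counters $a$ and $b$, and replace each merger as follows. Each of its two incoming edges becomes the zero edge of its own copy of the loop
\[
\text{join of }a\ \to\ \text{test of }b\ \to\ b:=b-1\ \to\ a:=a+1\ \to\ \text{back to the join}.
\]
We also take one copy of the loop
\[
V_0\ \to\ \text{test of }a\ \to\ a:=a-1\ \to\ b:=b+1\ \to\ V_1\ \to\ b:=b+1\ \to\ V_0,
\]
where $V_0$ and $V_1$ are joins of $b$. All marks on the displayed edges are ``positive''. The zero edges of the two tests of $b$ lead to the zero edges of $V_0$ and $V_1$ respectively. The zero edge of the test of $a$ is the outgoing edge of the merger. A run that arrives by edge $i\in\{0,1\}$ with $a=0$ passes legally, and leaves with $a=0$ and with $b$ replaced by $2b+i$.

Now form the mirror image of this graph: reverse the edges, exchange tests with joins, and negate the steps. Connect $o$ to the entry, the exit to its mirror image, and the mirror image of the entry to $o$. If $n\in E$, the run retraces itself in the mirror and returns to $o$ with the original counters. If $n\notin E$, it never returns to $o$. Since predecessors are unique, no configuration is then repeated, and so the counters are unbounded.
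\end{proof}

\section{Lemmas}

\subsection{Schedules and their digits}

We first describe a simple linear system that is driven by a list of instructions. Lemma \ref{lem:realize} shows that every such list can be converted into an admissible array.

Put $m_0=7+12K(8K+1)$, let $m>m_0$ be even, and let $D=3m$. We refer to integers $t,u$ as \emph{times}, and to the intervals $[jm,(j+1)m)$ as \emph{rounds}. From now on $\sigma$ is the shift $(\sigma v)_t=v_{t+1}$, and
\[
S=1+\sigma^2+\dots+\sigma^{m-2},\qquad\text{so that}\qquad sS=1-\sigma^m .
\]

Starting at $7$, cut $[7,m-2]$ into consecutive intervals of $8K+1$ integers, called \emph{cells}. Group $2K$ consecutive cells into a \emph{channel} and six consecutive channels into a \emph{track}, and discard what is left over. The first track occupies $[7,m_0)$. We write $i_I$ for the first element of a cell $I$. In each channel, $i_I$ is even for $K$ cells and odd for $K$ cells.

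A \emph{schedule} consists of the following instructions.
\begin{itemize}
\item For each channel $i$ and each time $u$, an integer $w_i(u)$ with $|w_i(u)|\le K$. If it is not zero, we say that the channel is \emph{written}.
\item For each channel $i$ and each time $t$, an integer $e_i(t)$ with $|e_i(t)|\le K$, which is zero unless $t\equiv0,\dots,6\pmod m$. If it is not zero, we say that the channel is \emph{read}.
\item For each time $u$, an element $\lambda(u)$ that is zero or one of the generators defined below, and is zero unless $u\equiv6\pmod m$.
\end{itemize}
We require that a channel that is read in a round is not written at those times of that round that lie, modulo $m$, in its own cells. A round is \emph{idle} if all its instructions are zero.

A \emph{solution} of the schedule consists of real sequences $v$ and $Q_i$, with $\sum_{t\ge0}|v_t|<\infty$ and $Q_i(u)\to0$ as $u\to\infty$, such that $x=s^2v$ satisfies
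\begin{equation}\label{eq:system}
Q_i(u+1)=Q_i(u)-w_i(u)x_u,\qquad (Sp(\sigma)v)_t=f_t:=\sum_ie_i(t)Q_i[t].
\end{equation}
Here $Q_i[t]$ is the value that $Q_i(u)$ takes while $u$ passes through the cells of channel $i$ in the round of $t$. It is well defined whenever $e_i(t)\neq0$.

To convert a schedule into digits, let $\Lambda$ be the group of pairs $c=(g,h)$ of $m$-periodic integer sequences, taken modulo pairs of $2$-periodic sequences. Let $\one_t$ be the indicator of $t+m\Z$. For a cell $I$ define
\[
\chi_I=\sum_{j=0}^{2K-1}(-1)^j\one_{i_I+4j},\qquad
\ell_I(g,h)=\sum_{t\in I}\chi_I(t)(h_{t+2}-h_t).
\]
The elements $\varepsilon_{I,j}=(0,(-1)^j\one_{i_I+4j+2})$, for $0\le j<K$, have $\ell_I=1$ and have $\ell_{I'}=0$ for $I'\ne I$. For an integer $|a|\le K$ put
\[
W_I(a)=\sgn(a)\sum_{0\le j<|a|}\varepsilon_{I,j}.
\]
The map $\pi(c)=c-\sum_I\ell_I(c)\varepsilon_{I,0}$ projects $\Lambda$ onto $\Lambda_0=\bigcap_I\ker\ell_I$. The \emph{generators} are the elements $\pm\pi(\one_t,0)$ and $\pm\pi(0,\one_t)$. They generate $\Lambda_0$, and they have representatives with entries in $\{0,\pm1\}$.

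We attach to each time $u$ the element
\begin{equation}\label{eq:c}
c(u)=c^*(u)-\sum_IW_I\bigl(\ell_I(c^*(u))\bigr)+\sum_IW_I\bigl(w_I(u)\bigr)+\lambda(u)+c'(u)
\end{equation}
of $\Lambda$, where $w_I=w_i$ for the cells of channel $i$, and where $c^*$ and $c'$ are as follows.

The term $c^*(u)=(g^*,h^*)$ will break ties in the admissibility condition. For $t=u-j$ with $1\le j\le m$, it is given by
\begin{align*}
g^*_t&=\begin{cases}\max(150-50j,-800),& j\text{ odd},\ j\le m-3,\\ 100,& j\text{ even},\ j\le m-2,\\ 0,&j=m-1,\ m,\end{cases}\\
h^*_t&=\begin{cases}-200,& j=1,\\ -300,& j\text{ odd},\ 3\le j\le m-3,\\ 0,&\text{otherwise}.\end{cases}
\end{align*}
The difference $h^*_{t+2}-h^*_t$ equals $200$, $100$, $-300$ for $j=1$, $3$, $m-1$, and vanishes otherwise. So $|\ell_I(c^*(u))|\le600\le K$.

The term $c'(u)$ will cancel some large digits that are caused by reading. We define it on the round $[0,m)$, and on other rounds by translation. Put $e_I(t)=\sgn e_i(t)$ for the first $|e_i(t)|$ cells $I$ of channel $i$ that have $i_I\not\equiv t\pmod2$, and put $e_I(t)=0$ for its other cells. Let $B_j=10^6$ for odd $j$ and $B_j=100$ for even $j$. If $u$ lies in a cell $I$, put
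\begin{gather*}
\chi_I^+(u)=\sum_{t\in I,\ t\ge u}\chi_I(t)\in\{0,-1\},\\
c'(u)=\Bigl(-\chi^+_I(u)\sum_{t=0}^6e_I(t)\frac{B_{u-t-1}}{100}\one_t,\ 0\Bigr).
\end{gather*}
Otherwise put $c'(u)=0$.

By construction,
\begin{equation}\label{eq:feed}
\ell_I(c(u))=w_I(u).
\end{equation}
We let $(g(u),h(u))$ be the representative of $c(u)$ whose entries at $t=u$ and $t=u+1$ are zero. The representatives given for $c^*(u)$ and $c'(u)$ already have this property. After this normalization, the other terms of \eqref{eq:c} together contribute at most $1$ to $|g_t(u)|$ and at most $6$ to $|h_t(u)|$. In particular, all entries are less than $2\cdot10^4$ in absolute value.

\begin{lemma}\label{lem:realize}
To every schedule there corresponds an admissible array with entries less than $2\cdot10^6$ and with the following properties.
\begin{enumerate}
\item The columns $3u,3u+1,3u+2$, for $u$ in a given round, depend up to translation only on the instructions of that round. If some channel is written in the round, they differ from those of an idle round.
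\item Given a solution of the schedule, put
\begin{equation}\label{eq:yz}
\begin{aligned}
y_t&=((3B+sA)v)_t+\sum_{u>t}\bigl(g_{t+2}(u)-g_t(u)\bigr)x_u,\\
z_t&=(sBv)_t+\sum_{u>t}\bigl(h_{t+2}(u)-h_t(u)\bigr)x_u .
\end{aligned}
\end{equation}
Then $(\omega_{3t},\omega_{3t+1},\omega_{3t+2})=(x_t,y_t,z_t)$ satisfies \eqref{eq:rec}.
\end{enumerate}
\end{lemma}

\begin{proof}
We derive a recurrence for a solution. Its coefficients will depend only on the schedule, and they will be the array. We name rows and columns by the symbols $x_t,y_t,z_t$.

\emph{The recurrence.} Put
\[
X=Sx,\quad Y_t=(Sy)_t+\sum_{u=t+1}^{t+m-2}g_t(u)x_u,\quad Z_t=(Sz)_t+\sum_{u=t+1}^{t+m-2}h_t(u)x_u .
\]
Apply $S$ to the first series in \eqref{eq:yz}. The coefficient of $x_u$ telescopes to $-g_t(u)$ if $t<u\le t+m-2$, because $g_u(u)=g_{u+1}(u)=0$. It telescopes to $0$ for larger $u$, by periodicity. The second series behaves in the same way. Hence $Y=(3B+sA)Sv$ and $Z=sBSv$, while $X=s^2Sv$. By \eqref{eq:pidentity} and \eqref{eq:system},
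\[
sX=10^5\sigma X+100Y+\sigma Z+f,\qquad sY=3Z+AX,\qquad sZ=BX .
\]
Put $b_t(u)=B_{u-t}+h_{t+2}(u)-h_t(u)$, and let $[j]$ be $1$ for odd $j$ and $0$ for even $j$. Written out, the three equations are
\begin{align}
x_t&=100(Sy)_t+(Sz)_{t+1}+f_t+x_{t+m}\label{eq:rowx}\\
&\qquad+\sum_{u=t+1}^{t+m-1}\bigl(10^5[u-t]+100g_t(u)+h_{t+1}(u)\bigr)x_u,\notag\\
y_t&=3(Sz)_t+\sum_{u=t+1}^{t+m}\bigl(10^5+g_{t+2}(u)-g_t(u)+3h_t(u)\bigr)x_u+y_{t+m},\label{eq:rowy}\\
z_t&=\sum_{u=t+1}^{t+m}b_t(u)x_u+z_{t+m}.\label{eq:rowz}
\end{align}

\emph{The term $f_t$.} For a cell $I$ of channel $i$, define
\[
\widetilde Q_I(u)=\sum_{t=u}^{u+m-1}\chi_I(t)\Bigl(z_t+\sum_{u'=u}^{t}b_t(u')x_{u'}\Bigr).
\]
By \eqref{eq:rowz}, the bracket with $t=u+m$ in $\widetilde Q_I(u+1)$ equals $z_u$. Also $\chi_I$ has sum zero over a period and is supported on one parity class. With \eqref{eq:feed} this gives
\[
\widetilde Q_I(u)-\widetilde Q_I(u+1)=\sum_{t\in I}\chi_I(t)b_t(u)\,x_u=w_i(u)x_u .
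\]
Both $\widetilde Q_I$ and $Q_i$ tend to zero, so they are equal.

Consider a time $0\le t\le6$; other rounds are the same. Evaluating $\widetilde Q_I$ at $i_I$, we obtain
\begin{equation}\label{eq:read}
f_t=\sum_Ie_I(t)\sum_{u\in I}\Bigl(\chi_I(u)z_u+x_u\sum_{t'\in I,\ t'\ge u}\chi_I(t')b_{t'}(u)\Bigr).
\end{equation}
Substituting this in \eqref{eq:rowx} turns \eqref{eq:rowx}--\eqref{eq:rowz} into a recurrence of the form \eqref{eq:rec}, because all cells lie in $(t,t+m)$. This defines the array and proves (2). The first claim of (1) is clear. The second holds because the entries $b_t(u)$ determine $\ell_I(c(u))=w_I(u)$.

\emph{Sizes of the entries.} Suppose that $e_I(t)\ne0$. The support of $\chi_I$ has the parity opposite to $t$. So \eqref{eq:read} changes some of the coefficients $1$ in $(Sz)_{t+1}$ to $0$ or $2$, and affects no other column $z_u$.

For $u\in I$, the coefficient of $x_u$ in \eqref{eq:read} is $e_I(t)$ times
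\[
B_{u-t-1}\chi_I^+(u)+\sum_{t'\in I,\ t'\ge u}\chi_I(t')\bigl(h_{t'+2}(u)-h_{t'}(u)\bigr).
\]
The first term is cancelled exactly by the contribution of $c'(u)$ to $100g_t(u)$. The second has absolute value at most $1200$. Indeed, $w_I(u)=0$ and $\lambda(u)=0$ at this time, and each of the first two terms of \eqref{eq:c} contributes at most $600$.

The term $c'(u)$ also enters \eqref{eq:rowy}. It changes $g_t(u)$ by at most $10^4$ if $u-t$ is even, and by at most $1$ if $u-t$ is odd.

We can now list the entries of the column $x_u$, apart from the final entry $1$ in the row $x_{u-m}$. The table gives the values that come from $c^*(u)$ alone, in terms of $j=u-t\in[1,m]$, and a bound for all other contributions.
\begin{center}
\small
\begin{tabular}{c|c|c|c|c}
row & $j=1$ & $j\ge3$ odd & $j$ even & error\\ \hline
$x_t$ & $110000$ & $[20000,100000]$ & $[9700,9800]$ & $1306$\\
$y_t$ & $99300$ & $[99100,99200]$ & $[99900,100100]$ & $22$ ($j$ odd), $20020$ ($j$ even)\\
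$z_t$ & $1000200$ & $[999700,1000100]$ & $100$ & $12$
\end{tabular}
\end{center}
So all entries of the array lie in $[0,2\cdot10^6)$.

\emph{Admissibility.} In the column $x_u$, the preceding row is $z_{u-1}$, and its entry is strictly the largest.

In the column $y_u$, the preceding row $x_u$ has the largest entry, $100$. It is tied only with the rows $x_t$ for which $t\equiv u\pmod2$ and $u-m<t<u$. All these rows, and the row $x_u$, have the entry $0$ in the next column $z_u$. In the following column $x_{u+1}$, the row $x_u$ has $j=1$ and the others have odd $j\ge3$. By the table, the row $x_u$ has the larger entry.

In the column $z_u$, the preceding row $y_u$ has the largest entry, $3$. It is tied only with the rows $y_t$ for the same values of $t$. The table again shows that the tie is broken in favor of $y_u$ in the column $x_{u+1}$.
\end{proof}

\subsection{Blocks}

We now build the pieces from which our schedules will be assembled. Lemma \ref{lem:linear} gives linear operations on the tracks, and Lemma \ref{lem:amplifier} gives a way to change the length of the delay line. We must also keep account of the infinite series in \eqref{eq:yz}, which would otherwise have no reason to be algebraic.

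We say that a track \emph{holds} $\xi$ if the values $Q_i$ of its six channels are $\xi,\theta\xi,\dots,\theta^5\xi$. It is \emph{empty} if it holds $0$. We say that the \emph{amplitude} is $P$ on a range of times if
\[
v_t=P(1-\theta^2)^{-2}\theta^t,\qquad x_t=P\theta^t
\]
there. Since $p(\theta)=0$, an amplitude can be kept for as long as nothing is read.

All reading will be done in \emph{pairs} of consecutive rounds. We describe a pair that occupies $[0,2m)$. Let $\psi$ be one of the following sequences.
\begin{enumerate}
\item[(a)] $\psi_{m+6}=Q$ and $\psi_t=0$ otherwise, where $Q$ is the value of a channel.
\item[(b)] $\psi_t=\xi\theta^{t-m-6}$ for $t\ge m+6$ and $\psi_t=0$ otherwise, where the first track holds $\xi$.
\end{enumerate}
Then $\varphi=p(\sigma)\psi$ is supported in $[m,m+6]$. In case (a) we have $\varphi_{m+6-j}=p_jQ$. In case (b) we have $\varphi_{m+6}=0$ and $\varphi_{m+6-j}=\sum_{i=j}^6p_i\theta^{i-j}\xi$ for $1\le j\le6$.

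Suppose that the channels involved are not written during the pair until their cells in the second round have been passed. Since $|p_j|\le K$, we can choose the reading instructions so that $f=(1-\sigma^m)\varphi$. The effect on \eqref{eq:system} is to add $s\psi$ to $v$, and hence to add $s^3\psi$ to $x$.

In case (a), this changes $x$ only on $[m,m+6]$, and it adds $Q$ to $x_{m+6}$. In case (b), it changes nothing before time $m$, and from time $m+6$ on the amplitude is
\begin{equation}\label{eq:absorb}
P+\gamma\xi,\qquad\text{where }\gamma=(1-\theta^2)^3\theta^{-m-6}.
\end{equation}

A \emph{block} is a finite string of rounds in which all reading is done in such pairs. It may be started at any time $t_0\in m\Z$. If it starts with amplitude $P$, then each $x_u$ and each $(1-\theta^2)^2v_u$ in the block is a linear form in $\theta^{t_0}P$ and the initial values of the channels that it reads. The coefficients lie in $R$ and depend only on the block and on $u-t_0$.

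Put $\cL=\Lambda_0\otimes R$, and let
\[
\mu=\frac1{1-\theta^m}\sum_{u=0}^{m-1}\pi(c(u))\theta^u\in\Lambda_0\otimes F,
\]
where $c(u)$ is taken for an idle round. If a block occupies $[t_0,t_1)$ and changes the amplitude from $P$ to $P'$, its \emph{charge} is
\begin{equation}\label{eq:charge}
\sum_{t_0\le u<t_1}\pi(c(u))x_u+\mu\,(\theta^{t_1}P'-\theta^{t_0}P).
\end{equation}
Charges add when blocks are concatenated, and an idle round has charge $0$. We will use the fact that $\mu(\theta^a-\theta^b)\in\cL$ for $a,b\in m\Z$.

The simplest block is the \emph{subtraction} on a track. It has one round, in which the six channels of the track are written with coefficient $1$ at the times $t_0,\dots,t_0+5$ respectively. It replaces $\xi$ by $\xi-\theta^{t_0}P$, and its charge is $\Phi\theta^{t_0}P$ for some $\Phi\in\cL$.

\begin{lemma}\label{lem:linear}
Each of the following can be done by a block that preserves the amplitude: leaving all tracks unchanged; adding an $R$-multiple of one track to another; and, given a spare empty track, permuting tracks or multiplying a track by a unit of $R$.

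Moreover, suppose that the tracks initially hold $\xi_1,\xi_2,\dots$, and let $\lambda_1,\lambda_2,\ldots\in\cL$ be given. The block can be chosen so that its charge is
\[
\sum_i\lambda_i\xi_i+\Phi\,\theta^{t_0}P
\]
for some $\Phi\in\cL$ that depends only on the block. If all $\lambda_i$ are zero, a permutation of $r$ tracks needs a number of rounds that is bounded in terms of $r$ alone.
\end{lemma}

\begin{proof}
Take $t_0=0$, and let $Q$ be the value of a channel. Perform a pair of type (a) on $[0,2m)$, and then the same pair with the opposite sign on $[2m,4m)$. This perturbs $x$ on $[m,m+6]$ and on $[3m,3m+6]$ by opposite amounts. At corresponding times of these two intervals the values of $c(u)$ agree, because $c'(u)=0$ there. So the terms of the charge that involve $Q$ cancel. We modify this block in two ways.

First, write another channel with the coefficients $\mp p_j$ at the times $m+6+j$, for $0\le j\le6$. This adds
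\[
\pm\sum_{j=0}^6p_jx_{m+6+j}=\pm\bigl(P\theta^{m+6}p(\theta)+p_0Q\bigr)=\pm Q
\]
to that channel. The only perturbed time at which $c(u)$ has changed is $u=m+6$. The change there is a sum of elements $\mp\varepsilon_{I,0}$, which $\pi$ kills. So the charge still does not involve $Q$.

Second, instead of writing, let $\lambda(m+6)$ be a generator $\lambda$. Then no channel changes, and the part of the charge that involves $Q$ is $\lambda Q$.

In both cases the rest of the charge is $P$ times an element of $\cL$. Now $R$ is spanned over $\Z$ by $1,\theta,\dots,\theta^5$. So a string of blocks of the second kind produces any prescribed $\sum\lambda_i\xi_i$, and a string of blocks of the first kind adds any $R$-multiple of one track to another.

Two such additions take a pair of tracks from $(\xi,0)$ to $(\xi,\eta\xi)$ and then to $(0,\eta\xi)$, for any unit $\eta$. Permutations and multiplications by units are made of these moves. A move with $\eta=1$ takes $48$ rounds.
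\end{proof}

Let $\eta\in R^\times$ and $\rho\in R$. We call a block an \emph{$\eta$-amplifier of modulus $\rho$} on a given track if, for all real $M$ and $M'$, it has the following effect on the amplitude and on that track:
\begin{equation}\label{eq:amp}
\bigl(M+M',\ \eta\rho\,\theta^{t_0}M\bigr)\ \longmapsto\ \bigl(\eta M+M',\ -\rho\,\theta^{t_0}M'\bigr).
\end{equation}
It may use some \emph{work tracks}, which are empty at its start and at its end. It neither reads nor writes any other track. For example, a subtraction is a $1$-amplifier of modulus $1$.

The number of available tracks is only proportional to $m$, so work tracks have to be reused. The recursion in the next proof is modeled on Bennett's method for saving space in reversible computation \cite{BennettSpace}.

\begin{lemma}\label{lem:amplifier}
There are integers $L_1,C\ge1$, independent of $m$, with the following property. For every integer $r\ge1$ and either sign, there is a $\theta^{\pm rL_1}$-amplifier whose modulus is a power of $\theta^m$ and which uses at most $C(1+\log r)$ work tracks, provided that there are enough tracks. The first track is one of the work tracks, and all other tracks involved can be chosen freely.
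\end{lemma}

\begin{proof}
Call a unit $\eta$ \emph{mild} if
\[
\rho_0=(1-\eta^{-1})(1-\theta^2)^{-3}\theta^{6-m_0}
\]
lies in $R$ and satisfies $|\rho_0|\le1$. This condition does not involve $m$. By Lemma \ref{lem:field}(2), there is an $L_1$ such that $\theta^{L_1}$ and $\theta^{-L_1}$ are products of mild units.

Let $\eta$ be mild, and put $\rho=(1-\eta^{-1})/\gamma=\rho_0\theta^{m+m_0}$. Start at time $0$ with amplitude $M+M'$ and with $\eta\rho M$ on the first track, and perform a pair of type (b). By \eqref{eq:absorb} the amplitude becomes $P'=\eta M+M'$. Expand $\rho_0,\theta\rho_0,\dots,\theta^5\rho_0$ by Lemma \ref{lem:field}(1), and write the six channels of the first track with the resulting coefficients, beginning at time $m+m_0$. This is allowed, because the cells of the first track have been passed by then. Afterwards the track holds $\eta\rho M-\rho P'=-\rho M'$. So we have an $\eta$-amplifier on the first track.

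Next we compose amplifiers. Suppose that we have an $\eta_1$-amplifier of modulus $\rho_1$ and length $T_1$ on a track $\xi_1$, and an $\eta_2$-amplifier of modulus $\rho_2\in\theta^{m\Z}$ on another track $\xi_2$. Suppose that neither track is a work track of the other amplifier. Put
\[
\beta=\rho_1/(\eta_2\rho_2\theta^{T_1})\in R .
\]
With $\xi_1$ empty, add $\beta\xi_2$ to $\xi_1$ by a block of some length $T_0$. Then run the two amplifiers in turn. Finally, subtract $\eta_2\beta\xi_2$ from $\xi_1$.

Put $\rho=\rho_2\theta^{T_0+T_1}$, and start this block at time $0$ with amplitude $M+M'$ and with $\xi_2=\eta_1\eta_2\rho M$. At time $T_0$ we have $\xi_1=\eta_1\rho_1\theta^{T_0}M$, which is what the first amplifier requires. The second then finds what it requires, with $\eta_1M$ in place of $M$. After both, the amplitude is $\eta_1\eta_2M+M'$, and
\[
\xi_1=-\rho_1\theta^{T_0}M',\qquad \xi_2=-\rho M'.
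\]
The last operation empties $\xi_1$. We have built an $\eta_1\eta_2$-amplifier of modulus $\rho\in\theta^{m\Z}$ on $\xi_2$. Its work tracks are $\xi_1$ and those of the two given amplifiers, which may be shared.

Composing the amplifier of a mild unit with a subtraction, we obtain one whose modulus is a power of $\theta^m$ and whose only work track is the first track. By induction, a product of at most $2^j$ mild units has such an amplifier with at most $j+1$ work tracks. Since $\theta^{\pm rL_1}$ is a product of $O(r)$ mild units, the lemma follows.
\end{proof}

If $\eta\in\theta^{m\Z}$, then \eqref{eq:charge} shows that the charge of an $\eta$-amplifier in the situation \eqref{eq:amp} has the form
\begin{equation}\label{eq:ampcharge}
\Phi\,\theta^{t_0}M+\Phi'\theta^{t_0}M'\qquad\text{with }\Phi,\Phi'\in\cL .
\end{equation}

\section{Proof of Theorem \ref{thm:main}}

Take the machine of Lemma \ref{lem:machine}, and let $k$ be its number of counters.

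\textbf{Step 1:} We lay out the tracks and build the blocks that test the counters.

Give each step of the machine one \emph{control track}, which serves as both its entry and its exit. Give each test and each join three control tracks, indexed by $\Z/3\Z$. A test has entry $0$, exit $1$ for ``zero'', and exit $2$ for ``positive''. A join has entry $2$ for ``zero'', entry $1$ for ``positive'', and exit $0$. Thus a legal passage through a test or a join adds $1$ to the index if the counter is zero, and subtracts $1$ if it is positive.

Each edge of the machine leads from an exit to an entry, and this correspondence is injective. Extend it to a permutation $\Pi$ of the control tracks.

Give each counter two more tracks, called its \emph{fixed probe} and its \emph{moving probe}. The block of a probe is the subtraction on its own track, followed by a permutation of the control tracks. This permutation acts on every triple that belongs to the counter, by $j\mapsto-j$ for the fixed probe and by $j\mapsto1-j$ for the moving probe. We take it from Lemma \ref{lem:linear} with all $\lambda_i=0$.

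The block of a probe $\iota$ then has charge $\Phi_\iota\theta^{t_0}P$ for some $\Phi_\iota\in\cL$. This is $\Phi_\iota$ times the decrease of the value $\xi_\iota$ on its track.

By appending idle rounds, we give all probe blocks the same length $H$, where $H$ is a multiple of $mL_1$ and $H/m$ does not depend on $m$. Put $L=2kH$. By Lemma \ref{lem:amplifier}, amplifiers for $\theta^{\pm L}$ need $O(\log m)$ work tracks. So for every sufficiently large even $m$ there is room for these, for the control tracks, for the probes, and for one spare track. Fix such an $m$. The dimension $d=3m-1$ can be any sufficiently large integer congruent to $5$ modulo $6$.

\textbf{Step 2:} We build a control block $\mathcal C_q$ for each control track $q$.

If $q$ belongs to a step that adds $\delta$ to a counter, put $\eta_q=\theta^{-\delta L}$. Otherwise put $\eta_q=1$. We claim that there are blocks $\mathcal C_q$ of a common length, an integer $T\ge0$, and an element $\Phi_0\in\cL$, with the following property. Put
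\[
\zeta=\theta^{t_0+T}M,\qquad\zeta'=-\theta^{t_0+T}M'.
\]
Suppose that $\mathcal C_q$ starts at time $t_0$ with amplitude $M+M'$, with $\zeta$ on the track $q$, and with all other tracks except the probes empty. Then:
\begin{itemize}
\item it ends with amplitude $\eta_qM+M'$, with $\zeta'$ on the track $\Pi(q)$, and with all other tracks except the probes empty;
\item it multiplies the moving probe of the counter that is changed, if there is one, by $\eta_q$, and it preserves the other probes;
\item its charge equals the decrease of
\begin{equation}\label{eq:potential}
\Psi=\Phi_0\sum_{\text{control tracks }q'}\xi_{q'}+\sum_{\text{probes }\iota}\Phi_\iota\xi_\iota .
\end{equation}
\end{itemize}

To construct these blocks, begin with an $\eta_q$-amplifier on the track $q$ whose modulus $\rho$ is a power of $\theta^m$. For $\eta_q=1$ use a subtraction. Then multiply the track $q$ by $\eta_q$. By \eqref{eq:amp}, this turns $\zeta$ into $\zeta'$ if $\theta^T=\eta_q\rho$. If $\eta_q\ne1$, also multiply the relevant moving probe $\iota$ by $\eta_q$, using Lemma \ref{lem:linear} with $\lambda_\iota=(1-\eta_q)\Phi_\iota$. Here and below, all $\lambda_i$ that are not mentioned are zero.

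An idle round placed in front increases $T$ by $m$. So by adding idle rounds at both ends we can make $T\ge0$ and the length independent of $q$. By \eqref{eq:ampcharge} and Lemma \ref{lem:linear}, the charge so far is the decrease of $\sum\Phi_\iota\xi_\iota$ plus a remainder
\[
\alpha_q\zeta+\alpha'_q\zeta',\qquad\text{with }\alpha_q,\alpha'_q\in\cL .
\]

Now append a block, the same for all $q$, that performs $\Pi$ and has $\lambda_{q'}=-\alpha'_{q'}$ for every control track $q'$. If it starts at time $t_1$, then $\theta^{t_1}$ times the amplitude is $\theta^{t_1-t_0-T}(\eta_q\zeta-\zeta')$. So the remainder becomes
\[
(\alpha_q+\eta_q\Phi)\zeta-\Phi\zeta',
\]
with $\Phi\in\cL$ independent of $q$.

Finally, place in front a block, again the same for all $q$, that changes no track and has $\lambda_{q'}=\Phi-\alpha_{q'}-\eta_{q'}\Phi$ for every $q'$. This increases $T$ by the length of that block. The remainder becomes $\Phi(\zeta-\zeta')$ plus a fixed element of $\cL$ times $\theta^{t_0}(M+M')=\theta^{-T}(\zeta-\zeta')$. It therefore equals $\Phi_0(\zeta-\zeta')$ with $\Phi_0$ independent of $q$. This proves the claim.

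The charge of a probe block, and that of an idle round, also equals the decrease of $\Psi$.

\textbf{Step 3:} We assemble a schedule that follows the run of the machine.

Let $N$ be a large multiple of $m$, to be fixed in Step 4. The blocks constructed above do not depend on it. For counters $(n_1,\dots,n_k)$ put
\[
\kappa=L(n_1+\dots+n_k).
\]
Give the fixed probe of counter $i$ the position $\nu=k+i$, and give its moving probe the position $\nu=i+2kn_i$. These $2k$ positions are distinct positive integers, and $H\nu\le L+\kappa$.

The \emph{standard state} at a time $t\in m\Z$, for these counters and an exit $q$, is the following. The amplitude is $\theta^{-\kappa}-\theta^N$, the track $q$ holds $\theta^{t+T-\kappa}$, each probe holds $\theta^{t+N-H\nu}$, and all other tracks are empty.

From this state run $\mathcal C_q$, with $M=\theta^{-\kappa}$ and $M'=-\theta^N$. Let $\kappa'$ and $\nu'$ refer to the counters after the vertex of $q$ has acted, and put
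\[
t'=t+N+\kappa'.
\]
After $\mathcal C_q$, the amplitude is $\theta^{-\kappa'}-\theta^N$, and the track $\Pi(q)$ holds $\theta^{t+T+N}=\theta^{t'+T-\kappa'}$. Each probe holds $\theta^{\tau-\kappa'}$, where $\tau=t'-H\nu'$.

Start the block of each probe at its own time $\tau$, and let all remaining rounds before $t'$ be idle. The probe blocks are disjoint and lie in $[t+N-L,t')$. For large $N$ they therefore come after $\mathcal C_q$. Each of them changes its own track to
\[
\theta^{\tau-\kappa'}-\theta^\tau(\theta^{-\kappa'}-\theta^N)=\theta^{t'+N-H\nu'}.
\]
If a counter is zero, its fixed probe comes before its moving probe, and together they act on its triples by $j\mapsto j+1$. If it is positive, the order is reversed, and they act by $j\mapsto j-1$. So at time $t'$ we have the standard state for the new counters and for the exit by which the run leaves the next vertex.

We call $[t,t')$ a \emph{cycle}. Given $n$, start at time $0$ in the standard state for the counters $(n,0,\dots,0)$ and the track of $o$, and perform cycles forever. Let all rounds before time $0$ be idle. This defines a schedule, together with sequences $v$ and $Q_i$ that satisfy \eqref{eq:system}.

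\textbf{Step 4:} We show that this schedule gives a Jacobi--Perron expansion.

Let cycle $j$ start at time $t_j$ with the value $\kappa_j$. Then $|\kappa_{j+1}-\kappa_j|\le L$ and $t_{j+1}-\kappa_{j+1}=t_j+N$. In this step, implied constants may depend on the blocks, but not on $N$, $n$ or $j$.

At the start $\tau$ of any block of cycle $j$, the formulas of Step 3 show that $\theta^\tau$ times the amplitude, and the values of all tracks, are $O(\theta^{\tau-\kappa_j})$. Only finitely many different blocks are used. Hence $v_u$ and $x_u$ are $O(\theta^{u-\kappa_j})$ throughout cycle $j$. It follows that $v$ is summable at $+\infty$ and that $Q_i(u)\to0$. So we have a solution of the schedule, and Lemma \ref{lem:realize} applies. The same estimate gives
\[
\sum_{u\ge t_j+N-L}|x_u|=O(\theta^{t_j+N-\kappa_j}).
\]

Between the end of the control block of cycle $j$ and the time $t_j+N-L$, all rounds are idle, and the amplitude $P$ is at least $\theta^{-\kappa_{j+1}}/2$. Fix $N$ so large that there are at least two of these rounds, and that for every $t$ in the first of them
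\[
\sum_{u>t}|x_u|\le P\theta^{t+1}\Bigl(\frac1{1-\theta}+O(\theta^N)\Bigr)\le2P\theta^{t+1}.
\]
For such $t$, the first terms on the right of \eqref{eq:yz} are at least $10^6P\theta^{t+1}$, while the series have absolute value at most $8\cdot10^4P\theta^{t+1}$. So $x_t$, $y_t$ and $z_t$ are positive throughout one round of every cycle. Therefore all $\omega_i$ are positive.

By Lemma \ref{lem:perron}, the vector $\mathbf r_0$ has an uninterrupted expansion, and its digits are given by the columns $0,1,2,\dots$ of our array.

\textbf{Step 5:} We show that $\mathbf r_0$ is algebraic and has the required form.

Put $\Gamma=\sum_{u\ge0}c(u)x_u\in\Lambda\otimes\R$. Let $P(0)$ and $\Psi(0)$ be the amplitude and the value of \eqref{eq:potential} at time $0$. By \eqref{eq:charge}, the sum of the charges of all blocks and idle rounds from time $0$ on is $\pi(\Gamma)-\mu P(0)$. By Step 2, this sum telescopes to $\Psi(0)$. By \eqref{eq:feed} and \eqref{eq:system}, we also have $\ell_I(\Gamma)=Q_i(0)$ for each cell $I$ of channel $i$. Hence
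\[
\Gamma=\mu P(0)+\Psi(0)+\sum_iQ_i(0)\sum_{I\text{ in channel }i}\varepsilon_{I,0}.
\]
Thus $\Gamma$ is a fixed $F$-linear function of the state at time $0$, whatever the machine does later.

For $0\le t<m$, the series in \eqref{eq:yz} are obtained by applying integer linear forms to $\Gamma-\sum_{u=0}^tc(u)x_u$. The first control block and the two idle rounds after it are the same for all $n$. So $\omega_0,\dots,\omega_{D-1}$, and with them the coordinates of $\mathbf r_0$, are also fixed $F$-linear functions of the state at time $0$.

In that state the amplitude is $\theta^{-Ln}-\theta^N$, the track of $o$ holds $\theta^{T-Ln}$, the first moving probe holds $\theta^{N-H-Ln}$, and all other tracks hold elements of $F$ that do not depend on $n$. Therefore
\[
\mathbf r_0=\theta^{-Ln}\mathbf a+\mathbf b
\]
with $\mathbf a,\mathbf b\in F^{d+1}$ independent of $n$. Multiplying by $\theta^{Ln}$ does not change the digits.

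The map $J$ preserves the $\Q$-span of the coordinates. This span contains the numbers $x_t=P\theta^t$ of an idle round, so it is all of $F$.

\textbf{Step 6:} We determine when the expansion is periodic.

If $n\in E$, the run of the machine is purely periodic. So is the schedule from time $0$ on, and by Lemma \ref{lem:realize}(1) so is the expansion.

If $n\notin E$, then $\kappa_j$ is unbounded, and so are the lengths of the cycles. Each cycle has a bounded number of rounds that are not idle. So there are arbitrarily long strings of idle rounds. Suppose that the expansion were eventually periodic. It would then have a period consisting of whole rounds, and so all late rounds would have the digits of an idle round. But some channel is written in every cycle, and this contradicts Lemma \ref{lem:realize}(1). The theorem is proved. \qed

\begin{proof}[Proof of Corollary \ref{cor:main}]
Apply Theorem \ref{thm:main} to a set $E$ that is recursively enumerable but not recursive. The point of $F^d$ that corresponds to $\mathbf a+\theta^{Ln}\mathbf b$ can be computed from $n$, so a test for eventual periodicity would decide $E$.

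By Perron's convergence theorem \cite{Perron}, an uninterrupted expansion determines its point. So such an expansion is purely periodic with period $j$ exactly when $J^j\mathbf r$ is proportional to $\mathbf r$. This can be checked by exact arithmetic in $F$. A computable bound for the period would therefore decide $E$ as well.
\end{proof}

\end{document}
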